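# Quantization of closed vortex sheets: irreducible representations of the volume-preserving diffeomorphism group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the geometric quantization of closed vortex sheets in $\mathbb R^3$. To every coadjoint orbit satisfying the Onsager–Feynman condition we attach irreducible unitary representations of the volume-preserving diffeomorphism group, acting on square-integrable polarized sections. They have dense smooth vectors and the correct classical limit. Distinct orbits of fibred tori give inequivalent representations. The quantum sheets can have any finite smoothness, but cannot be $C^\infty$. We also disprove the conjecture of Gay-Balmaz and Vizman that there are no stationary sheets.

## 1. Introduction

### The problem and previous work

Let $\mu=d\nu$ be the volume form of $\mathbb R^3$. Let $G$ be the group of compactly supported volume-preserving diffeomorphisms and $\mathfrak g$ its Lie algebra. For $u\in\mathfrak g$ write $i_u\mu=d\alpha_u$.

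A *vortex sheet* is a closed connected surface $\Sigma\subset\mathbb R^3$, oriented as a boundary, with a closed 1-form $\beta$ on it. It defines a point of $\mathfrak g^*$:
$$J(\Sigma,\beta)(u)=\int_\Sigma\alpha_u\wedge\beta .$$

Rasetti and Regge [RR] proposed describing quantum vortices by unitary representations of $G$, and Marsden and Weinstein [MW] identified the classical phase spaces with coadjoint orbits. Goldin, Menikoff and Sharp [GMS] argued that vortex ribbons and tubes admit polarizations, whereas filaments in $\mathbb R^3$ do not.

Gay-Balmaz and Vizman [GBV] described the orbits of closed sheets. For tori with nowhere vanishing $\beta$ ("fibred tori") they constructed a prequantum bundle, a polarization and a character, under the Onsager–Feynman condition
$$a\cdot\operatorname{Per}(\beta)\subset2\pi\mathbb Z,\qquad a=\int_\Sigma\nu. \tag{OF}$$

These works stop short of a Hilbert space. In the words of [GMoS, §III.D], "a major gap is the construction of measures, quasiinvariant under diffeomorphisms, directly on spaces of filaments or tubes."

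For point configurations, both the measures and the irreducibility theory are classical [VGG, Is]. For extended objects, the main known tool is Shavgulidze's quasi-invariant measure on diffeomorphisms of finite smoothness [Sh]; he also suggested an approach to filaments (see [GMoS]). Measures on diffeomorphism groups have been used for regular representations [Ko, Lu] and, recently, for corner symmetry groups [NV]. Shavgulidze's measure can be pushed forward to surfaces, but this does not fix the enclosed volume and does not give a $G$-ergodic measure. To our knowledge, no irreducible unitary representation has previously been attached to a vortex sheet orbit.

### Results

A *configuration* is a pair $q=(\Sigma,\kappa)$, where $\Sigma\subset\mathbb R^3$ is a closed connected $C^1$ curve or surface and $\kappa\in H_1(\Sigma;\mathbb R)$. Let $\mathcal C$ be the $G$-space of configurations. A sheet determines the configuration $(\Sigma,\kappa_\beta)$, where $\langle\kappa_\beta,\theta\rangle=\int_\Sigma\theta\wedge\beta$ for closed $\theta$.

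Fix a smooth sheet $(S,\beta_0)$, of any genus and knot type, enclosing volume $a$. Its *configuration space* $Q$ consists of the pairs $(f(S),f_*\kappa_{\beta_0})$, where $f$ is a $C^1$ embedding isotopic to the inclusion and $f(S)$ encloses volume $a$.

A quasi-invariant probability measure $m$ on an invariant Borel subset of $\mathcal C$, together with a Borel cocycle $w(g,q)\in U(1)$, defines a unitary representation on $L^2(m)$:
$$(U(g)\psi)(q)=\Big(\frac{dg_*m}{dm}(q)\Big)^{1/2}\,w(g,g^{-1}q)\,\psi(g^{-1}q). \tag{1}$$

If $u$ vanishes near $\Sigma$, then $\alpha_u$ is closed there, and we put $\Gamma_u(q)=\langle\kappa,\alpha_u\rangle$. We call (1) a *vortex representation* if
$$w(\exp u,q)=e^{i\Gamma_u(q)}\quad\text{whenever }\operatorname{supp}u\cap\Sigma=\emptyset. \tag{2}$$
This says that circulations away from the vortex take their classical values.

A representation is *continuous* if it is strongly continuous on each subgroup of diffeomorphisms supported in a fixed closed ball.

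**Theorem A.** *Assume (OF). Let $L\to Q$ be the $G$-equivariant Hermitian line bundle whose sections are the polarized wave functions (§5).*

1. *For every $k\ge1$, $Q$ carries an ergodic quasi-invariant probability measure concentrated on $C^k$ surfaces.*
2. *For every ergodic quasi-invariant probability measure $m$ on $Q$, the representation of $G$ on $L^2(Q,m;L)$ is a continuous irreducible vortex representation.*
3. *Different spaces $Q$ give inequivalent representations. Distinct coadjoint orbits of fibred tori have different spaces $Q$.*
4. *(Classical limit.) Let $U_N$ be the representation on $L^2(Q,m;L^{\otimes N})$. Let $(\Sigma,\beta)$ be any smooth sheet with configuration in $Q$, and fix $\delta>0$ and finitely many $u\in\mathfrak g$. For all large $N$ there is a unit vector $\psi_N$ such that, for each of these $u$,*
$$\big\|U_N(\exp(u/N))\psi_N-e^{iJ(\Sigma,\beta)(u)}\psi_N\big\|<\delta .$$
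5. *For the measures constructed in part 1, smooth vectors are dense. Thus the current algebra $\mathfrak g$ is represented on a dense invariant domain.*

Passing to surfaces of finite smoothness is unavoidable.

**Theorem B.** *For any $\sigma$-finite quasi-invariant measure on $\mathcal C$, almost every $\Sigma$ has no open piece of class $C^\infty$.*

The quantization is not unique, and unitarity alone does not force (OF).

**Theorem C.** *Let $k\geq1$.*

1. *For every smooth sheet, whether or not (OF) holds, there are continuum many inequivalent continuous irreducible vortex representations carried by $C^k$ surfaces in $Q$. Under (OF) they are of the form in Theorem A(2).*
2. *For every knot type and every real circulation, there is a continuous irreducible vortex representation carried by $C^k$ filaments of that type and circulation.*

Our last result concerns Khesin's length Hamiltonian $h=\int_\Sigma|\beta|\,dA$ [Kh]. It is conjectured in [GBV, §3.4] that $h$ has no stationary points on orbits of fibred tori, and this is stated there as a theorem for circle-invariant sheets. Both statements are false.

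**Theorem D.** *For all $a,\ell>0$ there is a stationary circle-invariant fibred torus with enclosed volume $a$ and period group $\ell\mathbb Z$.*

Theorems A–C are kinematical: we do not construct a quantum Hamiltonian. When $\beta$ has zeros, different orbits may share the same $Q$.

## 2. Preliminaries

Every closed $C^1$ submanifold is the graph of a $C^1$ section of a tubular neighbourhood $V$ of a smooth one. These graphs, multiplied by $H_1(V;\mathbb R)$, form charts for $\mathcal C$. Spaces of $C^1$ embeddings are separable, so countably many charts suffice. Hence $\mathcal C$ is a standard Borel space, the action is Borel, and each $Q$ is an invariant Borel set. Two spaces $Q$ are equal or disjoint.

We use two facts from [Ke].

- A countable family of Borel sets separating the points of a standard Borel space generates its $\sigma$-algebra.
- A Borel homomorphism between Polish groups is continuous.

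The density in (1) has a jointly Borel version, obtained by martingale convergence along finite partitions. So the matrix coefficients of (1) are Borel. By the second fact, **every representation (1) is continuous.**

For $g\in G$ choose a 1-form $\sigma_g$ with $d\sigma_g=g^*\nu-\nu$. It is unique modulo exact forms. Modulo exact forms we have
$$\sigma_{gh}=h^*\sigma_g+\sigma_h,\qquad \sigma_{\exp tu}=\int_0^t(\exp\tau u)^*(\alpha_u+i_u\nu)\,d\tau. \tag{3}$$

## 3. Ergodic quasi-invariant measures

Fix $k\ge1$ and put $s=k+10$. Let $H^r$ be the Sobolev space of $\mathbb Z^3$-periodic maps $\mathbb R^3\to\mathbb R^3$, and set
$$\mathcal D=\{f=\mathrm{id}+v:\ v\in H^s,\ \det Df>0\}.$$
This is an open subset of an affine Hilbert space. Its elements are $C^{k+1}$ diffeomorphisms. The group $\mathcal G$ of its smooth elements, with the $C^\infty$ topology, acts continuously on $\mathcal D$ by $f\mapsto g\circ f$, and each $g$ acts smoothly.

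Put $X=H^{s-8}$, $X_0=H^{s-6}$ and $Y=H^{s-4}$. The inclusions $Y\subset X_0\subset X$ are Hilbert–Schmidt, and the inner product of $X_0$ identifies $Y$ with $X^*$. Let $\gamma$ be the centred Gaussian measure on $X$ with Cameron–Martin space $X_0$. It has full support.

We use the following change of variables theorem.

**Jacobi formula** (Kuo [Ku]; see also Ramer [Ra]). *Let $T=I+K$ be a $C^1$ diffeomorphism between open subsets of $X$, where $K$ is a $C^1$ map into $Y$. Then $\gamma(TE)=\int_E\Lambda_T\,d\gamma$ for Borel sets $E$, where*
$$\Lambda_T(x)=|\det(I+DK(x))|\,\exp\big(-\langle K(x),x\rangle-\tfrac12\|K(x)\|_{X_0}^2\big). \tag{4}$$

Here $DK(x)$ is of trace class on $X$, and $\Lambda_T$ is positive and continuous.

The next lemma and proposition are a version of Shavgulidze's construction [Sh]. The idea of a nonlinear elliptic operator that changes only by lower-order terms under composition is his. We give a full proof because we need the joint continuity and the explicit form of the densities.

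**Lemma 1.** *There is a smooth map $A:\mathcal D\to X$ with the following properties.*

1. *Each $DA(f)$ is Fredholm of index zero.*
2. *For $g\in\mathcal G$, the difference $K_g(f)=A(g\circ f)-A(f)$ is a smooth map $\mathcal D\to Y$. Both $K_g(f)$ and $DK_g(f)$ are jointly continuous in $(g,f)$.*

*Proof.* Let $P(\xi)=(1-|\xi|^2)^4$, so that $P(\partial)=(1-\Delta)^4$. For a multi-index $n$ put $P^{(n)}=\partial_\xi^nP$. With $M=(Df)^{-1}$, define
$$A(f)=\sum_{|n|\le3}\frac1{n!}\,(\partial^nM)\,P^{(n)}(\partial)v .$$
This map is smooth because scalar $H^{s-8}$ functions form an algebra.

The derivative $DA(f)h$ equals $MP(\partial)h$ plus terms of order at most 7 in $h$ with coefficients in $H^{s-8}$. The first term is an isomorphism $H^s\to X$, and the others are compact. This proves part 1.

For part 2, first let $f$ be smooth. Leibniz's rule reads
$$P(\partial)(Mh)=\sum_n\frac1{n!}(\partial^nM)\,P^{(n)}(\partial)h,$$
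and the terms with $|n|\ge4$ have order at most 4 in $h$. The variation of $M$ is $-M(Dh)M$. Since $|n|\le3$ in the definition of $A$, this variation also contributes only terms of order at most 4 to $DA(f)h$. Thus, modulo operators of order at most 4 in $h$,
$$DA(f)h\equiv P(\partial)\big((Df)^{-1}h\big).$$

Composition with $g$ replaces $Df$ by $(Dg\circ f)Df$ and $h$ by $(Dg\circ f)h$. It leaves $(Df)^{-1}h$ unchanged. Hence $DK_g(f)$ has order at most 4.

A priori, $K_g(f)(x)$ is a function of $x$ and the 8-jet of $f$ at $x$. We have shown that its partial derivatives in the jet variables of orders 5 to 8 vanish. Those variables can be changed arbitrarily by a $C^1$-small perturbation of $f$ that fixes the 4-jet at $x$. So the function does not depend on them.

Setting them to zero expresses $K_g(f)$ as a polynomial in the following quantities:

- derivatives of $v$ of order at most 4;
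- $(\det Df)^{-1}$;
- the compositions with $f$ of $(\det Dg)^{-1}$ and of derivatives of $g-\mathrm{id}$.

By density this expression holds on all of $\mathcal D$. Part 2 follows from the Sobolev product and composition estimates. ∎

**Proposition 2.** *There are a probability measure $m_0$ of full support on $\mathcal D$ and a continuous cocycle $\rho:\mathcal G\times\mathcal D\to(0,\infty)$ such that*
$$m_0(gE)=\int_E\rho(g,f)\,dm_0(f). \tag{5}$$

*Proof.* Given $f_0$, choose a complement to the range of $DA(f_0)$ spanned by smooth maps. Choose a bounded operator $F$ with values in that complement which maps $\ker DA(f_0)$ isomorphically onto it. By the inverse function theorem,
$$\Phi(f)=A(f)+Fv$$
is a chart near $f_0$.

In two such charts, composition with $g$ is the map $I+K$, where
$$K(\Phi(f))=K_g(f)+F'(g\circ f-\mathrm{id})-Fv\in Y. \tag{6}$$
So the Jacobi formula applies. By Lemma 1, the Jacobian is jointly continuous in $(g,f)$. Taking $g=\mathrm{id}$ shows that the pulled-back measures $\Phi^*\gamma$ have positive continuous densities with respect to one another on overlaps.

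Take a locally finite partition of unity $(\chi_i)$ subordinate to countably many such charts. Let $m_0$ be the normalization of $\sum_i2^{-i}\chi_i\,\Phi_i^*\gamma$. It has a positive continuous density in every chart, so (5) holds locally with a jointly continuous positive $\rho$. Because $m_0$ has full support, the local densities agree on overlaps and the cocycle identity holds everywhere. ∎

Ergodic components under a group that is not locally compact need not be quasi-invariant. The continuity of $\rho$ removes this difficulty.

We use the ergodic decomposition theorem in the following form [GS]. *If a countable group acts nonsingularly on a standard probability space with Borel Radon–Nikodym cocycle $\rho$, then the measure is an integral of ergodic probability measures with the same cocycle $\rho$.*

**Proposition 3.** *Let $(S,\kappa)\in\mathcal C$, and let $B_0$ be a closed ball with $S$ in its interior. There is a $G$-ergodic quasi-invariant probability measure carried by configurations $(e(S),e_*\kappa)$, where $e:B_0\to\mathbb R^3$ is an orientation-preserving $C^{k+1}$ embedding. If $S$ is a surface, we may require that $e(S)$ enclose any prescribed volume $a>0$.*

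*Proof.* Choose a smooth embedding $i_0:B_0\to(0,1)^3$ and a diffeomorphism $j:\mathbb R^3\to(0,1)^3$, both preserving orientation. Identify $G$ with a subgroup of $\mathcal G$ by extending $jgj^{-1}$ periodically. The set
$$\mathcal U=\{f\in\mathcal D: f(i_0B_0)\subset(0,1)^3\}$$
is open, nonempty and $G$-invariant. So $m_0(\mathcal U)>0$.

Choose a countable subgroup $G_0\subset G$ that is dense in the topology induced from $\mathcal G$. By [GS], there is a $G_0$-ergodic probability measure $m_1$ on $\mathcal U$ satisfying (5) for $g\in G_0$.

Let $g_n\in G_0$ converge to $g\in G$. For bounded continuous $\varphi\ge0$, Fatou's lemma gives
$$\int\varphi(gf)\rho(g,f)\,dm_1\le\liminf_n\int\varphi(g_nf)\rho(g_n,f)\,dm_1=\int\varphi\,dm_1 .$$
Write $R_g\lambda=g_*(\rho(g,\cdot)\lambda)$ for a measure $\lambda$. We have shown that $R_gm_1\le m_1$ for all $g\in G$. The cocycle identity now gives
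$$m_1=R_gR_{g^{-1}}m_1\le R_gm_1\le m_1 .$$
Thus $m_1$ satisfies (5) for all $g\in G$.

Define $\pi(f)=(e(S),e_*\kappa)$, where $e=j^{-1}\circ f\circ i_0$. This map is equivariant, so $m=\pi_*m_1$ is quasi-invariant and ergodic.

The enclosed volume is $G$-invariant, hence almost surely constant. Composing $j$ with a dilation changes neither $jGj^{-1}$ nor $\mathcal U$, and rescales this constant to $a$. ∎

Every orientation-preserving embedding of a ball is isotopic to the inclusion. So the measure is carried by $Q$, which proves **Theorem A(1)**.

## 4. Irreducibility

The group $G$ contains no position observables, so we must recover them from the representation. As in the theory of point configurations [Is], we use vectors fixed by local subgroups. The key point is that a twist stretches curves and surfaces without bound, which is incompatible with recurrence.

For an open ball $B$, let $G_B$ be generated by the flows of those $u$ that have a potential $\alpha_u$ compactly supported in $B$. For $Z\subset\mathbb R^3$ put
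$$E_Z=\{(\Sigma,\kappa)\in\mathcal C:\Sigma\cap Z=\emptyset\}.$$

**Lemma 4.** *Every finite $G_B$-invariant measure $\lambda$ on $\mathcal C$ is carried by $E_B$.*

*Proof.* Take a ball $B(c,r)\Subset B$ with rational centre and radius, and a coordinate vector $e$. Let $\chi$ be smooth, with $\chi'<0$ on $[0,r^2)$ and $\chi=0$ on $[r^2,\infty)$. Put $y=x-c$ and
$$u(x)=\chi(|y|^2)\,e\times y .$$
This is the curl of $\frac12\big(\int_{|y|^2}^\infty\chi\big)e$, so its flow $g_t$ lies in $G_B$. The flow rotates each sphere about $c$, and
$$Dg_t(x)\xi=R\big(\xi+2t\chi'(|y|^2)\langle y,\xi\rangle\,e\times y\big)$$
for a rotation $R$.

Let $d=\dim\Sigma$, and let $\tau$ be a unit tangent $d$-vector of $\Sigma$. The perturbation of the identity above has rank one. Hence the tangential Jacobian of $g_t$ is
$$\big|\tau+2t\chi'(|y|^2)\,(e\times y)\wedge i_y\tau\big|.$$
Write $|q|$ for the length or area of $\Sigma$. It follows that $|g_tq|\to\infty$ as $t\to\infty$, provided $(e\times y)\wedge i_y\tau\neq0$ at some point of $\Sigma\cap B(c,r)$.

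Suppose $x\in\Sigma\cap B$. Choose $B(c,r)\ni x$ so that $y=x-c$ is not normal to $\Sigma$ at $x$. Then $i_y\tau$ is a nonzero scalar or a nonzero vector. The three vectors $e\times y$ span a plane, so one of them has nonzero wedge product with $i_y\tau$. Thus every $q\notin E_B$ lies in the set
$$W=\{q:|g_nq|\to\infty\}$$
for one of our countably many flows.

For each such flow and every $M$, invariance and Fatou's lemma give
$$\lambda(W)\le\liminf_n\lambda\{|g_nq|>M\}=\lambda\{|q|>M\}.$$
Letting $M\to\infty$ gives $\lambda(W)=0$. ∎

**Proposition 5.** *A vortex representation with ergodic measure is irreducible. Two vortex representations with mutually singular measures have no nonzero intertwiner.*

*Proof.* In any vortex representation, the projection onto the $G_B$-fixed vectors is multiplication by $1_{E_B}$. Indeed, $G_B$ fixes $E_B$ pointwise, and there both the density in (1) and, by (2), the cocycle equal 1. Conversely, if $\psi$ is fixed, then $|\psi|^2m$ is a finite invariant measure, and Lemma 4 applies.

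Let $U$ be a vortex representation or a direct sum of two, and let $\mathcal M=U(G)''$. The Borel sets $E\subset\mathcal C$ for which multiplication by $1_E$ belongs to $\mathcal M$ form a $\sigma$-algebra $\mathcal A$. It contains every $E_B$. It also contains $E_Z$ for compact $Z$, because $\Sigma$ misses $Z$ exactly when it misses some finite cover of $Z$ by rational balls.

For $Z=\operatorname{supp}u$, condition (2) gives
$$U(\exp tu)1_{E_Z}=e^{it\Gamma_u}1_{E_Z}.$$
By the spectral theorem, $E_Z\cap\{\Gamma_u<r\}\in\mathcal A$ for all $r$.

Countably many of these sets separate $\mathcal C$. The sets $E_B$ with $B$ rational determine $\Sigma$. For each of the countably many tubular neighbourhoods $V$ of §2, choose closed forms $\theta_i$ spanning $H^1(V)$, and cutoffs $\chi_n\in C_c^\infty(V)$ equal to 1 on an exhaustion of $V$. If $\Sigma$ is a graph in $V$, the fields with potentials $\chi_n\theta_i$ vanish near $\Sigma$ for large $n$. Their values $\Gamma_u=\langle\kappa,\theta_i\rangle$ determine $\kappa$.

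Hence $\mathcal A$ is the whole Borel $\sigma$-algebra, and every intertwiner commutes with multiplication by every bounded Borel function on $\mathcal C$.

If the two measures are mutually singular, the intertwiner is therefore zero. An operator commuting with a single vortex representation lies in the maximal abelian algebra $L^\infty(m)$. It is multiplication by an almost everywhere invariant function, which is constant if $m$ is ergodic. ∎

## 5. Polarized sections and the classical limit

Assume (OF), and put $\mathbb T_a=\mathbb R/\frac{2\pi}a\mathbb Z$. Consider triples $(\Sigma,b,z)$ with $b\in C^1(\Sigma,\mathbb T_a)$, $(\Sigma,\kappa_{db})\in Q$ and $z\in\mathbb C$. Define $L$ by the identifications
$$(\Sigma,b,z)\sim\big(\Sigma,\ b+\lambda,\ z\,e^{i\int_\Sigma\lambda\nu}\big),\qquad\lambda\in C^1(\Sigma,\mathbb R).$$
Two maps $b$ over the same point of $Q$ differ by such a $\lambda$. It is unique modulo $\frac{2\pi}a\mathbb Z$, and this ambiguity does not affect the phase. So $L$ is a Hermitian line bundle over $Q$. Its sections are the functions satisfying
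$$\Psi(\Sigma,b+\lambda)=e^{i\int_\Sigma\lambda\nu}\,\Psi(\Sigma,b). \tag{7}$$

This is the polarization condition of [GBV]. Their prequantum circle bundle consists of the smooth pairs $(\Sigma,b)$ with $(\Sigma,db)$ in the orbit. Their polarization consists of the variations that fix $\Sigma$, and on these their connection form is $\Theta=\int_\Sigma\delta b\,\nu$ [GBV, §4.2]. Equation (7) is the integrated form of $d\Psi=i\Theta\Psi$ in those directions.

Let $G$ act on $L$ by
$$g[\Sigma,b,z]=\big[g\Sigma,\ b\circ g^{-1},\ z\,e^{i\int_\Sigma\sigma_g\wedge db}\big]. \tag{8}$$
This respects the identifications, because Stokes' theorem gives
$$\int_\Sigma\sigma_g\wedge d\lambda=\int_\Sigma\lambda\,(g^*\nu-\nu). \tag{9}$$
It is an action by (3). If $u$ vanishes near $\Sigma$, then (3) shows that $\exp u$ acts on the fibre by $e^{i\Gamma_u}$.

We next construct convenient local frames. Let $V$ be a collar of a smooth surface, and let $b:V\to\mathbb T_a$ be smooth. Since $H^3(V)=0$, there is a 2-form $\eta$ on $V$ with $d\eta=\nu\wedge db$. For graphs $\Sigma\subset V$ with $(\Sigma,\kappa_{db})\in Q$, put
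$$\epsilon(\Sigma)=\big[\Sigma,\ b|_\Sigma,\ e^{i\int_\Sigma\eta}\big].$$
For $g$ near the identity, (8) gives $g\,\epsilon(\Sigma)=e^{iW(g,\Sigma)}\epsilon(g\Sigma)$, where
$$W(g,\Sigma)=\int_\Sigma\Big(\sigma_g\wedge db+(b\circ g-b)\,g^*\nu+\eta-g^*\eta\Big). \tag{10}$$
Here $b\circ g-b$ denotes the small real lift.

For $g_t=\exp tu$, the derivative of (10) at $t=0$ is
$$\int_\Sigma\Big((\alpha_u+i_u\nu)\wedge db+db(u)\,\nu-i_u(\nu\wedge db)\Big)=\int_\Sigma\alpha_u\wedge db.$$
By the group law,
$$W(g_t,\Sigma)=\int_0^tJ(g_\tau\Sigma,db)(u)\,d\tau. \tag{11}$$
In particular, the polarization group acts on the fibre by the character with differential $J$, which is the character of [GBV].

Patching countably many frames gives a Borel trivialization of $L$. In it, the action (8) is a Borel cocycle satisfying (2). Proposition 5 now proves **Theorem A(2)** and the first assertion of **A(3)**.

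For the remaining parts we use the isotopy extension property from [GBV, §2.5]: *a smooth path of smooth embeddings of a closed connected surface, enclosing constant volume, is induced by a path in $G$.*

**Lemma 6.** *The smooth points of $Q$ form one orbit. Every quasi-invariant probability measure on $Q$ has full support in the $C^1$ topology.*

*Proof.* A $C^1$ isotopy between smooth configurations can be smoothed, and then dilated at each time so that the enclosed volume stays equal to $a$. Isotopy extension gives the first claim.

Let $(\Sigma,\kappa)\in Q$. Write $\Sigma$ as the graph of a $C^1$ function $\phi$ in a smooth collar $S'\times I$. Choose the transverse coordinate $t$ so that $\mu=dt\wedge\omega$, with $\omega$ an area form on $S'$. After shifting $t$, we may assume $\int\phi\,\omega=0$. Then $S'\times\{0\}$ encloses volume $a$.

Choose smooth $\phi_n\to\phi$ in $C^1$ with $\int\phi_n\omega=0$. Their graphs show that smooth points are dense in $Q$.

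The form $\phi_n\omega$ is exact, so the field $-\phi_n\partial_t$ has a potential on the collar. Cut this potential off near the ends of $I$. The time-one map of the resulting field belongs to $G$ and sends $\Sigma$ to the graph of $\phi-\phi_n$. These graphs converge to $S'\times\{0\}$.

Thus every orbit closure contains a smooth point, hence all smooth points, hence all of $Q$. The support of a quasi-invariant measure is closed, invariant and nonempty, so it equals $Q$. ∎

*Proof of the second assertion of A(3).* Suppose two fibred tori have the same $Q$. By Lemma 6 we may assume that they are $(\Sigma,\beta)$ and $(\Sigma,\beta')$ with $[\beta]=[\beta']$. Let $\ell\mathbb Z$ be the period group.

Each form defines a fibration over $\mathbb R/\ell\mathbb Z$ with connected fibres. So each is the pullback of $\ell\,dx$ under an orientation-preserving diffeomorphism $\Sigma\to\mathbb R^2/\mathbb Z^2$. Hence $\beta'=\varphi_*\beta$ for an orientation-preserving $\varphi$ that fixes $[\beta]$.

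In coordinates where $\beta=\ell\,dx$, the mapping class of $\varphi$ is represented by a map $(x,y)\mapsto(x,y+nx)$. This map preserves $\beta$, so we may take $\varphi$ isotopic to the identity. By isotopy extension, $\varphi$ extends to an element of $G$. ∎

*Proof of A(4).* Use the frame $\epsilon$ on a collar of $\Sigma$, with $db|_\Sigma=\beta$. Choose a small open neighbourhood $O$ of $(\Sigma,\kappa_\beta)$ in $Q$ such that
$$|J(\exp(\tau u)\Sigma',db)(u)-J(\Sigma,\beta)(u)|\le\delta/2$$
for all $\Sigma'$ in $O$, all sufficiently small $\tau$ and all the given $u$. By Lemma 6, $m(O)>0$. Put
$$\psi=m(O)^{-1/2}1_O,\qquad \psi_N=\psi\,\epsilon^{\otimes N}.$$

Let $U_0$ be the representation (1) with $w=1$. By (11), the phase $NW(\exp(u/N),\Sigma')$ is within $\delta/2$ of $J(\Sigma,\beta)(u)$ on $O$. So the norm in A(4) is at most
$$\delta/2+\|U_0(\exp(u/N))\psi-\psi\|.$$
The last term tends to zero because $U_0$ is continuous. ∎

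## 6. Smooth vectors: proof of Theorem A(5)

Call $\psi$ *smooth* if $t\mapsto U(g_t)\psi$ is smooth for every smooth finite-dimensional family $g_t$ in $G$, with supports locally contained in a fixed compact set. Smooth vectors form a $G$-invariant subspace on which $\mathfrak g$ acts by differentiation. By irreducibility, it suffices to find one nonzero smooth vector. It also suffices to check smoothness of $U(g_t^{-1})\psi$ near $t=0$, for families with $g_0=\mathrm{id}$.

Use $m=\pi_*m_1$ from Proposition 3. Choose $f_0\in\operatorname{supp}m_1$ and a chart $\Phi$ near $f_0$ as in Proposition 2. We work in this chart, writing $x_0=\Phi(f_0)$ and $m_0=p\,\gamma$, with $p$ positive and continuous.

Take a ball $O$ of radius $2r$ about $x_0$ on which $\|v\|_{H^s}$, $1/\det Df$, $\|D\Phi(f)^{-1}\|$ and $1/p$ are bounded. Shrink it so that $\pi(O)\cap Q$ lies in a small neighbourhood of $\pi(f_0)$ carrying a frame $\epsilon$.

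Let $T_t=I+K_t$ be the action of $g_t$ in the chart, and let $\Lambda_t$ be its Jacobian (4). By (6) and the polynomial expression in Lemma 1, all $t$-derivatives of $K_t(x)\in Y$ and of $DK_t(x)\in\mathcal L(X,Y)$ are bounded uniformly for $x\in O$. Since $K_0=0$, for small $t$ the function $\Lambda_t$ is bounded below and has bounded $t$-derivatives.

Define
$$\chi(x)=\exp\big(-1/(r^2-\|x-x_0\|_X^2)\big)$$
on the ball of radius $r$, and $\chi=0$ elsewhere. The measures $m_0$ and $m_1$ have the same cocycle $\rho$. Therefore
$$(g_t^{-1})_*(\chi\,p^{-1}m_1)=\chi_t\,p^{-1}m_1,\qquad \chi_t=\Lambda_t\cdot(\chi\circ T_t).$$
For small $t$, $\chi_t$ is supported in $O$. The explicit form of $\chi$ gives, for every multi-index $n$ and every $0<\varepsilon<1$,
$$|\partial_t^n\chi_t|\le C_{n,\varepsilon}\,\chi_t^{1-\varepsilon}.$$

Disintegrate $m_1=\int m_q\,dm(q)$ over $\pi$, and put $h_t(q)=\int\chi_t\,p^{-1}dm_q$. This function is bounded. Hölder's inequality gives
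$$|\partial_t^nh_t|\le C'_{n,\varepsilon}\,h_t^{1-\varepsilon},$$
uniformly in $q$. Taking $\varepsilon$ small in terms of the order of differentiation, the chain rule bounds each $t$-derivative of $\sqrt{h_t+\delta}$ uniformly in $q$ and $0<\delta\le1$. Letting $\delta\to0$ shows that $\sqrt{h_t(q)}$ is smooth in $t$, with each derivative bounded uniformly in $q$.

Set $\psi=\sqrt{h_0}\,\epsilon$, which is nonzero. Then
$$U(g_t^{-1})\psi=e^{-iW(g_t,\cdot)}\sqrt{h_t}\;\epsilon .$$
By (10), the phase also has uniformly bounded $t$-derivatives. So this is a smooth map into $L^2(Q,m;L)$. ∎

## 7. Proofs of Theorems B and C

*Proof of Theorem B.* Suppose the claim fails for configurations of dimension $d$. After permuting coordinates, there are closed rational cubes $D\subset\mathbb R^d$ and $I\subset\mathbb R^{3-d}$ with the following property. For a set of $q$ of positive measure, $\Sigma\cap(D\times I)$ is the graph of a smooth map $\phi_q$ from $D$ into the concentric half-cube $\frac12I$.

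Choosing constants $M_r\ge1$ successively, we find a subset $E$ of positive measure on which $\|\phi_q\|_{C^r}\le M_r$ for all $r$. By Borel's lemma on prescribed Taylor series, there is $H\in C_c^\infty(\operatorname{int}D)$ with
$$\|\partial_1H\|_{C^r}\ge rM_r\quad\text{for all }r.$$

Take $\chi\in C_c^\infty(\operatorname{int}I)$ equal to 1 on $\frac34I$, and put
$$u=\partial_1(H\chi)\,e_3-\partial_3(H\chi)\,e_1\in\mathfrak g .$$
Its flow $g_t$ preserves $D\times I$. For small $|t|$ it sends the graph of $\phi_q$ to the graph of $\phi_q+t\,\partial_1H\,e_3$.

If $g_tE$ meets $g_{t'}E$, then $|t-t'|\,rM_r\le2M_r$ for all $r$, so $t=t'$. We obtain uncountably many disjoint sets of positive measure, contradicting $\sigma$-finiteness. ∎

*Proof of Theorem C(1).* Let $\theta\in(k,k+1)$. In a chart that flattens $S$, replace a disc by the graph of a small multiple of $\chi(y)|y|^\theta$, where $\chi$ is a cutoff equal to 1 near 0. Apply Proposition 3 to this surface, with volume $a$. We obtain an ergodic quasi-invariant measure $m_\theta$ on $Q$.

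The embeddings $e$ are $C^{k+1}$. Hence $m_\theta$-almost every surface is $C^{k+1}$ except at exactly one point $p(\Sigma)$, where its optimal Hölder class is $C^{k,\theta-k}$. The measures $m_\theta$ are therefore mutually singular.

The condition that $\Sigma$ be $C^{k+1}$ in a given ball is Borel. So the surfaces with exactly one exceptional point form an invariant Borel set, on which $p$ is Borel and equivariant.

Over this set, consider triples $(\Sigma,\beta,z)$, where $\beta$ is locally the differential of a $C^1$ function and $(\Sigma,\kappa_\beta)\in Q$. Identify
$$(\Sigma,\beta,z)\sim\Big(\Sigma,\ \beta+d\lambda,\ z\exp i\!\int_\Sigma\big(\lambda-\lambda(p(\Sigma))\big)\nu\Big).$$
The phase depends only on $d\lambda$, so this defines a line bundle with no integrality assumption. Restricting closed forms from countably many collars gives a Borel trivialization.

Use (8) with $\beta$ in place of $db$. By (9), applied to $\lambda-\lambda(p(\Sigma))$, this defines an action of $G$. It satisfies (2). Proposition 5 shows that the resulting representations are irreducible and pairwise inequivalent.

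Under (OF), choosing the primitive $b$ of $\beta$ with $b(p(\Sigma))=0$ identifies this bundle equivariantly with $L$. ∎

*Proof of Theorem C(2).* Apply Proposition 3 to a smooth knot $S$ with $\kappa=c[S]$, where $c$ is the circulation. Put
$$w\big(g,(\Sigma,c[\Sigma])\big)=\exp\Big(ic\int_\Sigma\sigma_g\Big).$$
By (3), this is a cocycle satisfying (2). Apply Proposition 5. ∎

This last cocycle is the prequantum action for the Marsden–Weinstein orbit. So for filaments the prequantum representation is already irreducible, and the lack of a polarization does not prevent irreducible representations.

## 8. Stationary sheets: proof of Theorem D

By [GBV, §§3.2, 3.4], a fibred torus is stationary exactly when its vortex lines are geodesics and $k_n|\beta|$ is constant. Here $k_n$ is the normal curvature of the vortex lines. Our construction was suggested by Palumbo's isodynamic equilibria [Pa] and Gavrilov's steady Euler flows [Ga], whose field lines are geodesics on the pressure surfaces.

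For $R>1$ and $r>1$, put
$$F_R(r)=\frac{r(r^2-R^2)}{\sqrt{r^2-1}} .$$
Its derivative with respect to $x=r^2$ is
$$\sqrt{\frac{x}{x-1}}\,\Big(1-\frac{x-R^2}{2x(x-1)}\Big)>0 .$$
Thus $F_R:(1,\infty)\to\mathbb R$ is a diffeomorphism. Let $\Xi_R$ be its inverse.

**The surface.** For $\varepsilon>0$, define a plane curve $(r(\phi),z(\phi))$ with arclength $s$ by
$$r=\Xi_R(\varepsilon\sin\phi),\qquad ds=\varepsilon\,\Xi_R'(\varepsilon\sin\phi)\,d\phi,\qquad dz=\sin\phi\,ds .$$
Then $dr=\cos\phi\,ds$, and the curvature is $\phi_s=F_R'(r)/\varepsilon>0$. The curve closes after one turn exactly when
$$I(R,\varepsilon):=\frac1\varepsilon\int_0^{2\pi}\Xi_R'(\varepsilon\sin\phi)\sin\phi\,d\phi=0 .$$
The function $I$ extends smoothly to $\varepsilon=0$, and
$$I(R,0)=\pi\,\Xi_R''(0)=-\pi\frac{F_R''(R)}{F_R'(R)^3},\qquad F_R''(R)=\frac{2R(R^2-3)}{(R^2-1)^{3/2}} .$$
There is a simple zero at $R=\sqrt3$. The implicit function theorem gives $R(\varepsilon)$ with $I(R(\varepsilon),\varepsilon)=0$ for small $\varepsilon$.

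The resulting closed curve has positive curvature and total turning $2\pi$. It is therefore convex and embedded. It lies in $r>1$, so rotating it about the $z$-axis gives an embedded torus.

**The vorticity.** Let $\vartheta$ be the rotation angle. For $c>0$, set
$$\beta=c\Big(d\vartheta-\frac{ds}{r\sqrt{r^2-1}}\Big).$$
This form is closed, circle-invariant and nowhere zero. Its kernel makes an angle $\psi\in(0,\pi/2)$ with the meridians, where $r\sin\psi=1$. By Clairaut's theorem, the vortex lines are geodesics.

We have $|\beta|=c/(r\cos\psi)$ and $F_R\cos\psi=r^2-R^2$. Euler's formula gives
$$k_n=\phi_s\cos^2\psi+\frac{\sin\phi}r\sin^2\psi
=\frac1\varepsilon\Big(F_R'\cos^2\psi+\frac{F_R}{r^3}\Big)
=\frac{\cos\psi}\varepsilon\,\frac d{dr}\big(F_R\cos\psi\big)=\frac{2r\cos\psi}\varepsilon .$$
Hence $k_n|\beta|=2c/\varepsilon$ is constant.

**The periods.** They are generated by $2\pi c$ and $cD(\varepsilon)$, where
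$$D(\varepsilon)=\oint\frac{ds}{r\sqrt{r^2-1}} .$$
This function is positive and continuous, and tends to 0 with $\varepsilon$. So for every large integer $n$ there is an $\varepsilon$ with $D(\varepsilon)=2\pi/n$. Taking $c=n\ell/2\pi$ makes the period group $\ell\mathbb Z$. Finally, a dilation makes the enclosed volume equal to $a$, and preserves both the periods and the stationarity criterion. ∎
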